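\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Representation stability for spheres in a tube]{Generalized representation stability for hard spheres in an arbitrary tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ labeled hard spheres in an infinite tube, in any dimension, with any compact connected semialgebraic cross-section in which two spheres can pass.  We prove that the $j$th homology of the configuration space is a finitely generated $\FI_d$--module in characteristic zero, and is filtered by such modules over every field.  Its dimension is exactly $\sum_{i=1}^d p_i(n)i^n$, for polynomials $p_i$ whose degrees are bounded in terms of $j$ alone.  Exponential growth begins in a degree comparable to the number of spheres that fit in the cross-section, and the integral torsion in each degree has bounded exponent.  The proof does not compute the homology.  It shows that primitive classes on sufficiently many spheres, which play the role of barriers, generate a free algebra.
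\end{abstract}

\maketitle

\section{Introduction}

Given $K \subset \R^{D-1}$, let $\config(n,K)$ be the space of $n$ labeled non-overlapping spheres of diameter $1$ whose centers lie in the infinite tube $\R \times K$.  That is, it consists of all $(p_1, \ldots, p_n) \in (\R \times K)^n$ with $\abs{p_i - p_j} \geq 1$ for $i \neq j$.  An interval of length $w-1$ gives disks in a strip of width $w$, and a round disk gives spheres in a cylindrical pipe.  We call $K$ a \term{cross-section} if it is compact, connected, and semialgebraic, and has diameter at least $1$.  The last condition lets two spheres pass each other; without it there are $n!$ components.  The \term{capacity} $w$ of $K$ is the greatest number of points of $K$ at mutual distances at least $1$.  We want to know how the homology of $\config(n,K)$ depends on $n$.

Hard spheres in a container are a basic model in statistical mechanics.  Diaconis~\cite{Diaconis09} pointed out how little is known about the topology of their configuration spaces, and Baryshnikov, Bubenik, and Kahle~\cite{BBK14} developed a Morse theory for them.  The best understood container is the strip.  There, Alpert, Kahle, and MacPherson~\cite{AKM21} showed that the $j$th Betti number grows exponentially in $n$ once $j \geq w-1$.  The cause is that $w$ disks circling each other form a barrier, and with $b$ barriers in place, every other disk can be in any of $b+1$ compartments.

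The algebraic form of this picture is an $\FI_d$--module.  The category $\FI_d$ has finite sets as objects, and a morphism is an injection together with a $d$--coloring of the complement of its image.  An $\FI_d$--module is a functor from $\FI_d$ to modules.  Finite generation of such a module is the generalized representation stability of Ramos~\cite{Ramos17}; the case $d=1$ is the theory of $\FI$--modules of Church, Ellenberg, and Farb~\cite{CEF15}.  Alpert~\cite{Alpert20} conjectured that for the strip, the $j$th homology is a finitely generated $\FI_d$--module with $d = 1 + \lfloor j/(w-1) \rfloor$.  She proved this for $w=2$, proved the analogue for no--$k$--equal spaces of the line, and asked how to define barriers in general.  Alpert and Manin~\cite{AM24} found integral bases for all widths, from which they obtained exact formulas for the Betti numbers and finite generation of the homology as a twisted algebra.  Wawrykow~\cite{Wawrykow23} found a presentation of the rational homology algebra and deduced the conjecture over $\mathbb{Q}$.

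These stability results all rest on explicit bases.  The open questions of~\cite{AM24} raise the problems of treating more general containers and of proving finiteness without computing everything.  Already for a round pipe in $\R^3$, a computation would have to start from the configuration spaces of hard disks in a disk, whose homology is unknown in general.  To our knowledge, no stability theorem was known for tubes in dimension $D \geq 3$.  In this paper we prove one for every tube.

Fix a field $\F$, and let $\beta_j(n) = \dim H_j(\config(n,K);\F)$.  Let $\tau \geq 1$ be the least degree in which $\beta_\tau(n)$ is not bounded by a polynomial in $n$.  For the strip, $\tau = w-1$ by~\cite{AKM21}.

\begin{reptheorem}{thm-fid}
For any cross-section $K$ and any $j$, the groups $H_j(\config(n,K);\F)$ have an $S_n$--equivariant filtration with quotients indexed by $0 \leq b \leq j/\tau$, in which the $b$th quotient is a finitely generated $\FI_{b+1}$--module.  If $\F$ has characteristic zero, then the groups themselves form a finitely generated $\FI_d$--module for $d = 1 + \lfloor j/\tau \rfloor$.  When $\tau$ divides $j$, no smaller $d$ is possible.
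\end{reptheorem}

The $b$th quotient consists of the classes with $b$ barriers, and color $i$ inserts a sphere just after the $i$th barrier, as in~\cite{Alpert20}.  By Theorem~B of~\cite{Ramos17}, it follows that for each partition $\lambda$, the multiplicity of the irreducible representation $(n - \abs{\lambda}, \lambda)$ in the rational homology is eventually a polynomial in $n$ of degree less than $d$.  In particular, so is the $j$th rational Betti number for unlabeled spheres.

The stability is uniform in the container, the dimension, and the field.

\begin{reptheorem}{thm-betti}
For each $j$ there is a number $e(j)$, depending on nothing else, such that for every cross-section and every field,
\[\beta_j(n) = \sum_{i=1}^{1 + \lfloor j/\tau \rfloor} p_i(n)\, i^n \quad \text{for all } n \geq 0,\]
where the $p_i$ are polynomials of degree at most $e(j)$.  Moreover, in degrees up to $j$, the homology is presented as a twisted algebra by generators and relations on at most $e(j)$ spheres.
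\end{reptheorem}

Thus a single linear recurrence is satisfied by the $j$th Betti numbers of all tubes.  The number $\tau$ is always finite, so ordinary $\FI$--modules never suffice in all degrees.  We identify it in terms of the cross-section, and we find its order of magnitude.

\begin{reptheorem}{thm-tau}
For a cross-section in $\R^{D-1}$ of capacity $w$, we have $5^{1-D} w \leq \tau + 1 \leq Dw$.
\end{reptheorem}

For a wide round pipe in $\R^3$, then, $\tau$ is comparable to the square of the diameter.  Our module structures are defined only over fields, but they also control the integral homology.

\begin{reptheorem}{thm-torsion}
For any cross-section $K$ and any $j$, one positive integer annihilates the torsion of $H_j(\config(n,K);\Z)$ for all $n$.
\end{reptheorem}

What is a barrier, if we cannot draw any cycles?  Placing configurations side by side makes the homology into an algebra.  There is also a second operation: divide the spheres into two groups, and let the groups pass through each other.  A class is \term{primitive} if every such division kills it.  In the strip of width $2$, let $z$ be a circling pair and let $a$ be one more disk.  Then $az - za$ is primitive, and it is nonzero because the disk cannot get past the pair.  Taking commutators with further disks gives primitive classes of the same degree on arbitrarily many disks.  So we define a barrier to be a primitive class of positive degree on more than $c$ spheres, where $c$ depends only on $j$.

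Our main algebraic result, Theorem~\ref{thm-free}, says that the barriers generate a free algebra in degrees up to $j$.  Roughly, the reason is as follows.  Every relation comes from one on boundedly many spheres, by taking commutators with single spheres.  The Leibniz rule distributes the new spheres among the factors in all possible ways, including the way that gives them all to one factor.  So every relation has a term with at most one large factor, and it cannot be a relation among barriers.

Several ingredients have precedents.  The link between diagonal arrangements and $\Tor$ is due to Peeva, Reiner, and Welker~\cite{PRW99}; see also Dobrinskaya~\cite{Dobrinskaya09}.  Petersen~\cite{Petersen20} and Ho~\cite{Ho20} study generalized configuration spaces through twisted algebras.  Lemma~\ref{lem-pbw} is a graded form of a theorem of Stover~\cite{Stover93}.  Theorem~\ref{thm-free} was suggested by the theorem of Bieri and Strebel~\cite{BS78} that a finitely presented group mapping onto $\Z$ is an HNN extension of a finitely generated group.

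In Section~\ref{sec-cutting} we extract from the geometry a bialgebra and a spectral sequence.  In Section~\ref{sec-primitive} we study subalgebras generated by primitive classes, and in Section~\ref{sec-tensor} we prove a lemma about $\FI$--modules.  These combine in Section~\ref{sec-free} to give the freeness theorem, from which we deduce the stability theorems in Section~\ref{sec-fid}.  Section~\ref{sec-tau} concerns $\tau$, Section~\ref{sec-torsion} concerns torsion, and Section~\ref{sec-conclusion} lists some remaining questions.

\section{Cutting the tube}\label{sec-cutting}

In this section we replace $\config(n,K)$ by a space in which particles interact only when they lie in the same slice of the tube.  Cutting that space between slices gives all the geometric information that the stability theorems need.

An \term{exclusion rule} on a path-connected space $K$ assigns to each finite set $S$ an open set $X(S) \subseteq K^S$ with finitely generated homology.  We require that each injection $T \to S$ carries $X(S)$ into $X(T)$, that $X(S) = K^S$ for $\abs{S} \leq 1$, and that $X(S) \neq \emptyset$ for $\abs{S} = 2$.  Define
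\[Y(S) = \{(x,y) \in \R^S \times K^S : y|_T \in X(T) \text{ whenever $x$ is constant on } T \subseteq S\}.\]
This space is path-connected.  Indeed, we can perturb the $x$--coordinates to be distinct, then move the $y$--coordinates freely, and exchange two neighbors using the condition for $\abs{S} = 2$.  Theorems~\ref{thm-fid}, \ref{thm-betti}, and~\ref{thm-torsion} are proved for the spaces $Y(S)$ of any exclusion rule, allowing $\tau = \infty$.  So they also apply, for example, to the no--$k$--equal spaces of $\R \times K$, for $k \geq 3$ and any finite connected simplicial complex $K$.

A \term{species} $V$ is a functor from finite sets and bijections to nonnegatively graded $\F$--vector spaces.  An element of $V_t(S)$ has \term{degree} $t$ and \term{weight} $\abs{S}$.  The tensor product is
\[(V \otimes V')(S) = \bigoplus_{T \subseteq S} V(T) \otimes V'(S \setminus T),\]
with the usual signs coming from the degree, and a \term{twisted algebra} is an algebra for this product.  Our algebras $N$ all have $N(\emptyset) = \F$, and $N^+$ denotes the part of positive weight.  We write $\Tor^N_{s,t}$ for the degree $t$ part of $\Tor_s^N(\F,\F)$, the homology of the bar complex with terms $(N^+)^{\otimes s}$.  In particular,
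\[\Tor_1^N = N^+/(N^+)^2, \qquad \Tor_2^N = \ker(N^+ \otimes_N N^+ \to N^+).\]
Whenever we choose bases or complements, we do so separately for each finite subset of $\mathbb{N}$, with no regard for bijections, and the word ``free'' is meant in this sense.  The homological algebra of connected graded algebras then applies, with its usual proofs by induction on weight.  For instance, if $\Tor^N_{2,t} = 0$ for $t \leq j$, then in degrees up to $j$ the algebra $N$ is free on any complement to $(N^+)^2$ in $N^+$, and $\Tor^N_s$ vanishes there for all $s \geq 2$.

Let $H(S) = H_*(Y(S);\F)$.  For an ordered partition $\alpha = B_1 \vert \cdots \vert B_s$ of $S$ into nonempty blocks, let $W_\alpha \subseteq Y(S)$ be the open set where each block lies strictly to the left of the next.  Sliding the blocks apart shows that the forgetful map $W_\alpha \to \prod_i Y(B_i)$ is a homotopy equivalence.  So the inclusions $W_\alpha \subseteq Y(S)$ make $H$ a twisted algebra.  The forgetful maps $Y(S) \to \prod_i Y(B_i)$ give a coassociative, cocommutative coproduct, with components
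\[\Delta_\alpha \colon H(S) \to H(B_1) \otimes \cdots \otimes H(B_s).\]
Forgetting particles commutes with placing configurations side by side, so the coproduct is a map of algebras, and $H$ is a \term{twisted bialgebra}.  Its degree $0$ part is the commutative twisted algebra $A$ in which $A(S)$ is spanned by $a_S = \prod_{i \in S} a_i$, where $a_i$ is the class of a single particle labeled $i$.

\begin{lemma}\label{lem-cut}
Each $Y(S)$ has finitely generated integral homology.  For $S \neq \emptyset$ there is a first-quadrant homological spectral sequence
\[E^2_{s,t} = \Tor^H_{s,t}(S) \ \Longrightarrow\ H_{s+t-\abs{S}}(X(S);\F).\]
\end{lemma}

\begin{proof}
Let $Y'(S) \subset Y(S)$ be the open set where $x$ is not constant.  Its complement is the product of the diagonal line in $\R^S$ with $X(S)$, and has the open neighborhood $\R^S \times X(S)$ in $Y(S)$.  So excision gives, with any coefficients,
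\begin{equation}\label{eq-excision}
H_i(Y(S), Y'(S)) \cong H_{i+1-\abs{S}}(X(S)).
\end{equation}
The sets $W_{B \vert S \setminus B}$ cover $Y'(S)$.  An intersection of $s-1$ of them is empty unless the sets $B$ are nested, in which case it is $W_\alpha$ for an ordered partition $\alpha$ with $s$ blocks.  Finite generation follows by induction on $\abs{S}$.

The Mayer--Vietoris spectral sequence of this cover, with $Y(S)$ itself in column $s=1$, converges to $H_{s+t-1}(Y(S),Y'(S))$.  Its first page is $\bigoplus_\alpha H_t(W_\alpha) = ((H^+)^{\otimes s})_t(S)$.  If we order nested sets by inclusion, the first differential is the alternating sum of the maps that merge two adjacent blocks, which is the bar differential.
\end{proof}

Now let $K$ be a cross-section.  For $0 < \rho < 1$, let $X_\rho(S)$ be the set of $y \in K^S$ with $\abs{y_i - y_j} > \rho$ for $i \neq j$.  This is an exclusion rule, and we call the resulting spaces $Y_\rho(S)$.  We write $[n] = \{1, \ldots, n\}$.

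\begin{lemma}\label{lem-model}
If $\rho$ is close enough to $1$, then $X_\rho(S)$ is empty for $\abs{S} > w$, and for every $n$ the inclusion $\config(n,K) \subseteq Y_\rho([n])$ is an isomorphism on integral homology.
\end{lemma}

\begin{proof}
A continuous semialgebraic function $g$ on a compact semialgebraic set is piecewise linear in some triangulation~\cite{Shiota97}.  So $\{g \geq 1\} \subseteq \{g > \sigma\}$ is a homotopy equivalence for all $\sigma < 1$ close enough to $1$.  Choose $\rho$ so that this holds for all $\sigma \in [\rho,1)$ when $g$ is the least pairwise distance on $K^m$, for $2 \leq m \leq w+1$.  Then $X_\sigma(S) \subseteq X_\rho(S)$ is a homotopy equivalence for every $S$, both sides being empty if $\abs{S} > w$.  By induction on $\abs{S}$, using the cover of $Y'(S)$, equation~\eqref{eq-excision}, and the five lemma, $Y_\sigma(S) \subseteq Y_\rho(S)$ is a homology isomorphism.

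Fix $n$, and let $C_\sigma \subseteq (\R \times K)^n$ be the set where all pairwise distances exceed $\sigma$.  Stretching the $x$--axis preserves $C_\sigma$ and $Y_\sigma([n])$, and eventually moves any compact subset of the latter into the former.  So $C_\sigma \subseteq Y_\sigma([n])$ is a weak equivalence.  Finally, shrink every gap longer than $1$ between consecutive $x$--coordinates to length $1$, and translate so that the least $x$--coordinate is $0$.  This deformation retracts both $\config(n,K)$ and $C_\sigma$ onto their intersections with one compact semialgebraic set.  So $\config(n,K) \subseteq C_\sigma$ is a homotopy equivalence for $\sigma$ close to $1$.
\end{proof}

We record what the algebra will use.  Given $f \colon \mathbb{N} \to \mathbb{N}$, we call a cocommutative twisted bialgebra $H$ \term{$f$--admissible} if
\begin{enumerate}
\item $H(\emptyset) = \F$, $H_0 = A$, and each $H_t(S)$ is finite-dimensional; and
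\item for each $S \neq \emptyset$ there is a first-quadrant homological spectral sequence with $E^2_{s,t} = \Tor^H_{s,t}(S)$, such that $E^\infty_{s,t} = 0$ whenever $\abs{S} > f(s+t)$.
\end{enumerate}
By Lemma~\ref{lem-cut}, every exclusion rule gives an $f$--admissible bialgebra, with $f$ the identity.

From now on $H$ is $f$--admissible.  We call a species \term{bounded} if it vanishes in all weights above a number depending only on $f$ and on the integer indices involved, such as $s$, $t$, and $c$.  The phrase ``in bounded weight'' has the same meaning.  These bounds never depend otherwise on $H$, or on $\F$.

\section{Primitive classes}\label{sec-primitive}

In this section we define the subalgebra generated by the barriers and compare its $\Tor$ groups with those of $H$.

For $S \neq \emptyset$, let $L(S) \subseteq H(S)$ be the space of primitive classes, that is, those killed by $\Delta_\alpha$ for every $\alpha$ with two blocks.  The graded commutator of two primitive classes is primitive.  In degree $0$, the only primitive classes are the multiples of the $a_i$.  The next lemma holds in every characteristic, because no label can occur twice in a product.

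\begin{lemma}\label{lem-pbw}
Choose a homogeneous basis of each $L(B)$, and totally order the union of these bases.  Then the products $\ell_1 \cdots \ell_s$ of basis elements $\ell_1 < \cdots < \ell_s$ whose label sets partition $S$ form a basis of $H(S)$.
\end{lemma}

\begin{proof}
Let $\ell_i \in L(B_i)$, and let $\alpha$ have at least $s$ blocks.  Because the coproduct is multiplicative, $\Delta_\alpha(\ell_1 \cdots \ell_s)$ is zero unless $\alpha$ is a reordering of $B_1 \vert \cdots \vert B_s$.  In that case it is the corresponding reordering of $\ell_1 \otimes \cdots \otimes \ell_s$, up to sign.  Applying this to the longest terms of a linear relation proves independence.

For spanning, take $h \neq 0$, and let $s$ be greatest such that $\Delta_\alpha h \neq 0$ for some $\alpha$ with $s$ blocks.  By coassociativity and maximality, $\Delta_\alpha h$ is a sum of tensor products of primitive classes for each $\alpha$ with $s$ blocks.  By cocommutativity, reordering $\alpha$ only reorders this tensor.  So we can subtract from $h$ a combination of ordered products of length $s$, in such a way that the result is killed by every $\Delta_\alpha$ with at least $s$ blocks.  We finish by induction on $s$.
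\end{proof}

If a subspecies of $L$ is closed under commutators, then the subalgebra it generates is spanned by ordered products of its own basis elements, because reordering a product changes it by shorter products.  For $c \geq 0$, let $N^c$ be the subalgebra generated by the primitive classes of positive degree and of weight greater than $c$.  Let $G^c$ be the subalgebra generated by $N^c$ and $A$.  Choosing suitable orders in Lemma~\ref{lem-pbw}, we see that for $c' \geq c$, each algebra in the chain
\[N^{c'} \subseteq N^c \subseteq G^c \subseteq H\]
is free, on either side, over each earlier one, and that $G^c = N^c \otimes A$ as a species.  Note that $(N^c)^+$ lies in positive degrees and in weights greater than $c$.

An $\FI$--module is the same thing as an $A$--module, where $a_i$ acts by the map induced by $S \subset S \sqcup \{i\}$.  Its \term{$\FI$--homology} is $H^{\FI}_p(M) = \Tor_p^A(\F, M)$.  It is generated in weight at most $m$ if $H_0^{\FI}(M)$ vanishes in weights above $m$, and it is \term{presented in weight at most $m$} if the same is also true of $H_1^{\FI}(M)$.  We make a tensor product of $\FI$--modules into an $\FI$--module by the Leibniz rule
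\[a_i (u \otimes v) = a_i u \otimes v + u \otimes a_i v.\]
The commutators $[a_i, -]$ are commuting derivations of $H$ that preserve $L$ and $N^c$.  So they make $L_t$, $N^c_t$, and $\Tor^{N^c}_{s,t}$ into $\FI$--modules.

\begin{lemma}\label{lem-change}
Let $j \geq 1$ and $c' \geq c \geq 0$.
\begin{enumerate}
\item Suppose that $\Tor^H_{s,t}$ is bounded for all $s$ and all $t < j$.  Then for each $s$, $\Tor^{G^c}_{s,j}$ is bounded if and only if $\Tor^H_{s,j}$ is bounded.
\item There is a spectral sequence $E^2_{p,q} = H_p^{\FI}(\Tor^{N^c}_{q,j}) \Rightarrow \Tor^{G^c}_{p+q,j}$, whose row $q = 0$ vanishes.
\item If $\Tor^{N^c}_{2,t} = 0$ for $t < j$, then $\Tor^{N^{c'}}_{2,t} \to \Tor^{N^c}_{2,t}$ is injective for $t \leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N = N^c$, $N' = N^{c'}$, and $G = G^c$.

For (1), let $P = \F \otimes_G H$.  By freeness, $\Tor^G_s = \Tor_s^H(P,\F)$.  A basis of $P$ is given by ordered products of primitive classes of positive degree and weight at most $c$.  So $P_0 = \F$, and $P_t$ vanishes in weights above $tc$.  Filtering the submodule $P_{>0}$ by weight gives quotients on which $H^+$ acts as zero.  Hence the degree $j$ part of $\Tor_s^H(P_{>0},\F)$ vanishes in every weight where $\bigoplus_{t=1}^j P_t \otimes \Tor^H_{s,j-t}$ does, and so it is bounded for every $s$.  Now use the long exact sequence of $0 \to P_{>0} \to P \to \F \to 0$.

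For (2), consider the bar resolution of $\F$ by the free $N$--modules $N \otimes (N^+)^{\otimes q}$.  Letting $A$ act by commutators and the Leibniz rule makes it a resolution by $G$--modules.  We have $A = G/N^+G$, and $G$ is free over $N$, so $\Tor^G(A,-) = \Tor^N(\F,-)$.  Thus this resolution computes $\Tor_q^G(A,\F)$, and identifies it with the $\FI$--module $\Tor^N_q$.  The spectral sequence is the one for the change of rings $G \to A$.

For (3), let $P' = \F \otimes_{N'} N$, so that $\Tor_2^{N'} = \Tor_2^N(P',\F)$ and $P'_0 = \F$.  As in (1), the hypothesis implies that $\Tor_2^N(P'_{>0},\F)$ vanishes in degrees up to $j$.  The long exact sequence gives the claim.
\end{proof}

\section{Tensor products of $\FI$--modules}\label{sec-tensor}

A tensor product of finitely generated $\FI$--modules, with the Leibniz rule, is usually not finitely generated.  In this section we show that a submodule generated in low weight occupies only a small part of it.

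The shift of an $\FI$--module $M$ is given by $(\Sigma^r M)(S) = M(S \sqcup [r])$.  A module is \term{semi-induced} if it has a finite filtration with quotients of the form $A \otimes V$, with $A$ acting on the first factor only.  An element is \term{$\FI$--torsion} if some injection sends it to zero.  We use two known facts about a module $M$ presented in weight at most $m$, where $m \geq 1$.  Both hold over any field.
\begin{itemize}
\item[(F1)] $H_p^{\FI}(M)$ vanishes in weights above $2m+p-1$.  This is Theorem~A of Church and Ellenberg~\cite{CE17}.
\item[(F2)] $\Sigma^{2m}M$ is semi-induced and generated in weight at most $m$, and the natural map $M \to \Sigma^{2m}M$ is injective in weights at least $2m$.  This is Nagpal's shift theorem, with the bounds from Section~2 and Proposition~3.1 of~\cite{CMNR18}.
\end{itemize}

\begin{lemma}\label{lem-tensor}
Let $U$ be a finite direct sum of tensor products $M_1 \otimes \cdots \otimes M_b$ of $\FI$--modules presented in weight at most $m$.  Let $Q \subseteq U$ be a submodule generated in weight at most $m$.  Then:
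\begin{enumerate}
\item $Q$ is presented in weight at most $4mb+1$.
\item No nonzero element of $Q$ is a sum of tensors that each have at least two factors of weight greater than $2m$.
\item Every nonzero $\FI$--torsion element of $U$ has weight less than $2mb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_i = \Sigma^{2m}M_i$, and let $F_i$ be the quotient of $M_i$ by its part of weight at least $2m$.  By (F2), $M_i$ embeds in $I_i \oplus F_i$.  So $U$ embeds in a direct sum of products in which each factor is an $I_i$ or an $F_i$, and the embedding preserves the weight of each factor.  There are two kinds of summands.

A summand of the first kind is $F_1 \otimes \cdots \otimes F_b$.  It has no factor of weight greater than $2m$.  It vanishes in weights at least $2mb$, so it is presented in weight at most $2mb$.

A summand of the second kind is $I \otimes R$, where $I$ is one of the $I_i$ and $R$ is the product of the other factors.  Because $I$ is semi-induced, it is a free $A$--module: there are elements $v$ such that the elements $a_C v$, for $C$ disjoint from the labels of $v$, form a basis.  Let $u$ range over a basis of $R$.  The Leibniz rule gives
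\[a_C(v \otimes u) = a_C v \otimes u + (\text{terms whose $R$--factor has greater weight than } u).\]
By triangularity, the elements $a_C(v \otimes u)$ form a basis of $I \otimes R$.  For the same reason, those in which $u$ has weight greater than $m$ form a basis of $I \otimes R_{>m}$, where $R_{>m}$ is the part of weight greater than $m$.  So $I \otimes R$ is free over $A$ and has no $\FI$--torsion, which proves (3).

Let $(I \otimes R)^{(m)}$ be the submodule generated by the elements of weight at most $m$.  It is free on those $v \otimes u$ of total weight at most $m$, so it meets $I \otimes R_{>m}$ only in zero.  An element of $Q$ as in (2) projects into both $(I \otimes R)^{(m)}$ and $I \otimes R_{>m}$, because at least one of the two large factors of each tensor belongs to $R$.  It therefore projects to zero in every summand of either kind, which proves (2).

Finally, $Q$ lies in the direct sum $U'$ of the summands of the first kind and the modules $(I \otimes R)^{(m)}$.  Both $U'$ and $U'/Q$ are presented in weight at most $2mb$.  Statement (1) follows from (F1) and the exact sequence $H_2^{\FI}(U'/Q) \to H_1^{\FI}(Q) \to H_1^{\FI}(U')$.
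\end{proof}

\section{Barriers generate a free algebra}\label{sec-free}

In this section we prove the main algebraic theorem.  Let
\[M^c = \Tor_1^{N^c} = (N^c)^+/((N^c)^+)^2\]
be the graded $\FI$--module of indecomposables of $N^c$.

\begin{theorem}\label{thm-free}
For each $j$ there is a number $c_j$, depending only on $j$ and $f$, such that for every $f$--admissible bialgebra $H$:
\begin{enumerate}
\item If $c \geq c_j$, then $\Tor^{N^c}_{2,t} = 0$ for $t \leq j$.  That is, $N^c$ is a free algebra in degrees up to $j$.
\item For every $c$ and every $t \leq j$, the $\FI$--module $M^c_t$ is presented in bounded weight.
\item For every $s$ and every $t \leq j$, the species $\Tor^H_{s,t}$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $j$.  For $j=0$ we take $c_0 = 0$, and $\Tor^H_{s,0} = \Tor_s^A$ lies in weight $s$ by the Koszul resolution.  Suppose that $j \geq 1$ and that the theorem holds for $j-1$.

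\emph{Step 1: $\Tor^H_{1,j}$ and $\Tor^H_{2,j}$ are bounded.}  Consider the spectral sequence in the definition of admissibility.  Its column $s=0$ vanishes, so no differential leaves position $(s,j)$ for $s = 1, 2$.  The differentials arriving there come from the positions $(s+r, j-r+1)$ with $2 \leq r \leq j+1$, which are bounded by induction.  The term $E^\infty_{s,j}$ is bounded by hypothesis.  So $E^2_{s,j}$ is bounded.

\emph{Step 2: statement (2) holds, and $\Tor^{N^c}_{2,j}$ is generated in bounded weight.}  By Step~1 and Lemma~\ref{lem-change}(1), $\Tor^{G^c}_{1,j}$ and $\Tor^{G^c}_{2,j}$ are bounded.  Lemma~\ref{lem-change}(2) gives $H_0^{\FI}(M^c_j) = \Tor^{G^c}_{1,j}$ and an exact sequence
\[H_2^{\FI}(M^c_j) \to H_0^{\FI}(\Tor^{N^c}_{2,j}) \to \Tor^{G^c}_{2,j} \to H_1^{\FI}(M^c_j) \to 0.\]
So $M^c_j$ is presented in bounded weight.  Then the first term is bounded by (F1), and hence so is the second.

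\emph{Step 3: statement (1) holds.}  Take $c = c_{j-1}$, and write $N = N^c$, $M = M^c$, and $Q = \Tor^N_{2,j}$.  Then $Q$ is an $\FI$--submodule of $U = (N^+ \otimes_N N^+)_j$.  Choose a homogeneous basis for a complement to $(N^+)^2$ in $N^+$, and call its elements \term{letters}.  The space $U$ involves only the degrees less than $j$, in which $N$ is free on the letters.  So $U$ has a basis consisting of the words of degree $j$ with at least two letters.  Let $U^b$ be the span of the words with at least $b$ letters.  This is an $\FI$--submodule, because the derivations $[a_i,-]$ preserve the powers of $N^+$.  We have $U^2 = U$ and $U^{j+1} = 0$, and for $b \geq 2$,
\[U^b/U^{b+1} = (M^{\otimes b})_j.\]
This is a finite direct sum of tensor products of the modules $M_t$ with $t < j$.

Let $Q^b = Q \cap U^b$, and let $\overline{Q}{}^b = Q^b/Q^{b+1} \subseteq (M^{\otimes b})_j$.  By Step~2, $Q^2$ is generated in bounded weight.  If $Q^b$ is generated in bounded weight, then so is $\overline{Q}{}^b$, and Lemma~\ref{lem-tensor}(1) shows that $\overline{Q}{}^b$ is presented in bounded weight.  The exact sequence
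\[H_1^{\FI}(\overline{Q}{}^b) \to H_0^{\FI}(Q^{b+1}) \to H_0^{\FI}(Q^b)\]
then shows that $Q^{b+1}$ is generated in bounded weight.  So there is an $m \geq 1$, depending only on $j$ and $f$, such that every $\overline{Q}{}^b$ is generated in weight at most $m$, and every $M_t$ with $t<j$ is presented in weight at most $m$.

Set $c_j = \max(c, 2mj)$, and let $c' \geq c_j$.  By Lemma~\ref{lem-change}(3), $\Tor^{N^{c'}}_{2,j}$ embeds in $Q$.  An element $q$ of the image is a sum of tensors $u \otimes v$ with $u, v \in (N^{c'})^+$.  Both $u$ and $v$ have weight greater than $2mj$ and degree less than $j$.  So every word occurring in either of them has fewer than $j$ letters, one of which must have weight greater than $2m$.  Thus every word occurring in $q$ has at least two letters of weight greater than $2m$.  If $q \neq 0$, its shortest words give a nonzero element of some $\overline{Q}{}^b$, contradicting Lemma~\ref{lem-tensor}(2).  Therefore $\Tor^{N^{c'}}_{2,j} = 0$.

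\emph{Step 4: statement (3) holds.}  Take $c = c_j$.  By Step~3, the spectral sequence of Lemma~\ref{lem-change}(2) has only the row $q=1$.  So $\Tor^{G^c}_{s,j} = H^{\FI}_{s-1}(M^c_j)$, which is bounded by Step~2 and (F1).  By Lemma~\ref{lem-change}(1), $\Tor^H_{s,j}$ is bounded too.
\end{proof}

\section{$\FI_d$--modules for spheres in a tube}\label{sec-fid}

We now deduce the two stability theorems.

\begin{theorem}\label{thm-fid}
For any cross-section $K$ and any $j$, the groups $H_j(\config(n,K);\F)$ have an $S_n$--equivariant filtration with quotients indexed by $0 \leq b \leq j/\tau$, in which the $b$th quotient is a finitely generated $\FI_{b+1}$--module.  If $\F$ has characteristic zero, then the groups themselves form a finitely generated $\FI_d$--module for $d = 1 + \lfloor j/\tau \rfloor$.  When $\tau$ divides $j$, no smaller $d$ is possible.
\end{theorem}

\begin{theorem}\label{thm-betti}
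For each $j$ there is a number $e(j)$, depending on nothing else, such that for every cross-section and every field,
\[\beta_j(n) = \sum_{i=1}^{1 + \lfloor j/\tau \rfloor} p_i(n)\, i^n \quad \text{for all } n \geq 0,\]
where the $p_i$ are polynomials of degree at most $e(j)$.  Moreover, in degrees up to $j$, the homology is presented as a twisted algebra by generators and relations on at most $e(j)$ spheres.
\end{theorem}

By Lemma~\ref{lem-model}, we may work with the bialgebra $H$ of an exclusion rule.  For now, let $\tau$ denote the least $t$ such that $L_t$ is nonzero in infinitely many weights, or $\infty$ if there is none.  The proof of Theorem~\ref{thm-fid} shows that this agrees with the definition in the introduction.

\begin{lemma}\label{lem-choose}
There is a $c \geq c_j$, depending only on $j$, such that $N^c_t = 0$ whenever $0 < t < \tau$ and $t \leq j$.
\end{lemma}

\begin{proof}
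Let $m \geq 1$ be a bound, depending only on $j$, for the presentation weights of the modules $M^{c_j}_t$ with $t \leq j$.  These modules are spanned by images of primitive classes.  So if $t < \tau$, then $M^{c_j}_t$ vanishes in large weights.  A nonzero semi-induced module does not, so (F2) shows that $M^{c_j}_t$ vanishes in weights at least $2m$.  Hence for $t$ as in the statement, $N^{c_j}_t$ vanishes in weights at least $2mj$.  It follows that $L_t$ vanishes in weights above $c = \max(c_j, 2mj)$.
\end{proof}

Fix this $c$, and write $N = N^c$ and $M = M^c$.  A \term{barrier} is a primitive class of positive degree and weight greater than $c$.  The commutator of a barrier with any primitive class is again a barrier, so $J = HN^+$ is a two-sided ideal, and $J^b = H(N^+)^b$.  We think of $J^b$ as the classes with at least $b$ barriers.  This filtration is preserved by relabeling.

Let $\overline{H} = H/J = H \otimes_N \F$.  By Lemma~\ref{lem-pbw}, $\overline{H}_t$ is a free right $A$--module, with generators in weights at most $tc$.  Because $H$ is a free right $N$--module and $N$ is a free algebra in degrees up to $j$, multiplication gives an equivariant isomorphism
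\begin{equation}\label{eq-graded}
\overline{H} \otimes M^{\otimes b} \cong J^b/J^{b+1} \quad \text{in degrees up to } j.
\end{equation}
By Lemma~\ref{lem-choose}, $J^b$ vanishes in degree $j$ when $b > j/\tau$.

\begin{proof}[Proof of Theorem~\ref{thm-fid}]
The space $J^b/J^{b+1}$ is spanned by products $h\, \ell_1 \cdots \ell_b$, where the $\ell_r$ are barriers.  For $0 \leq i \leq b$, we let color $i$ insert a new sphere $a$ after the $i$th barrier, or after $h$ if $i = 0$.  We have
\[h\, \ell_1 \cdots \ell_i\, a\, \ell_{i+1} \cdots \ell_b = (ha)\, \ell_1 \cdots \ell_b - \sum_{r=1}^{i} h\, \ell_1 \cdots [a, \ell_r] \cdots \ell_b.\]
So under~\eqref{eq-graded}, color $i$ acts as $\partial_0 - \partial_1 - \cdots - \partial_i$, where $\partial_0$ is right multiplication by $a$ on $\overline{H}$, and $\partial_r$ is the action of $a$ on the $r$th copy of $M$.  This shows that the insertions are well defined.  It also shows that they commute with relabeling, and that inserting two labeled spheres gives the same result in either order.  These are the conditions for an $\FI_{b+1}$--module; see Lemma~5.1 of~\cite{Alpert20}.

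The $b+1$ insertions have the same linear span as $\partial_0, \ldots, \partial_b$.  Each $\overline{H}_t$ and each $M_t$ with $t \leq j$ is generated over $A$ in bounded weight.  So the degree $j$ part of $J^b/J^{b+1}$ is generated in bounded weight, and hence is finitely generated.

In characteristic zero, the filtration splits $S_n$--equivariantly for each $n$.  If $d \geq b+1$, a surjection from $d$ colors to $b+1$ colors turns a finitely generated $\FI_{b+1}$--module into a finitely generated $\FI_d$--module.  So a choice of splittings makes $H_j$ a finitely generated $\FI_d$--module.

If $j < \tau$, then only $b=0$ occurs, and $\beta_j(n)$ is a polynomial.  Suppose instead that $j = b\tau$ with $b \geq 1$.  By Lemma~\ref{lem-choose}, $M_\tau$ agrees with $L_\tau$ in weights above $c$.  So it is nonzero in infinitely many weights, and by (F2) it is nonzero in all weights above some $n_0$.  Thus the dimension of $(A \otimes M_\tau^{\otimes b})([n])$ is at least the number of maps $[n] \to \{0, \ldots, b\}$ whose fibers all have more than $n_0$ elements.  This number is asymptotic to $(b+1)^n$, and by~\eqref{eq-graded} it is a lower bound for $\beta_j(n)$.  Taking $b=1$ shows that the two definitions of $\tau$ agree.  A finitely generated $\FI_{d'}$--module has dimension at most a polynomial times $(d')^n$, so we also see that $d' \geq b+1$ is necessary.
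\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-betti}]
To a species $V$ we attach the series $\sum_n \dim V([n])\, z^n/n!$, so that tensor products correspond to products of series.  For $t \leq j$, the series of $\overline{H}_t$ is $q(z)e^z$, where $q$ is a polynomial of degree at most $jc$.  If $M_t$ is presented in weight at most $m$, then by (F2), $\dim M_t([n])$ agrees with a polynomial of degree at most $m$ for $n \geq 2m$.  So its series is $q'(z)e^z + q''(z)$, for polynomials of degree at most $2m$.

By~\eqref{eq-graded}, the series of $H_j$ is therefore $\sum_i q_i(z)e^{iz}$, where $1 \leq i \leq 1 + \lfloor j/\tau \rfloor$ and the $q_i$ have degrees bounded in terms of $j$.  The coefficient of $z^n/n!$ in $z^re^{iz}$ is $n(n-1)\cdots(n-r+1)\, i^{n-r}$ for every $n \geq 0$, which gives the formula.  The last statement is Theorem~\ref{thm-free}(3) for $s = 1, 2$.
\end{proof}

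\section{Degree of the first barrier}\label{sec-tau}

In this section we express $\tau$ in terms of the cross-section and prove the following estimate.

\begin{theorem}\label{thm-tau}
For a cross-section in $\R^{D-1}$ of capacity $w$, we have $5^{1-D} w \leq \tau + 1 \leq Dw$.
\end{theorem}

Let $X = X_\rho$ and $Y = Y_\rho$ be as in Lemma~\ref{lem-model}.  A point of the join of copies of $K$ indexed by $S$ is a formal sum $\sum_{i \in S} t_i y_i$, with $y_i \in K$, $t_i \geq 0$, and $\sum t_i = 1$.  Its \term{support} is the set of $i$ with $t_i > 0$, and the other $y_i$ are forgotten.  Let $Z(S)$ be the subspace where $y|_T \in X(T)$ for $T$ the support.  This is a deleted join, assembled from all ways to place some of the spheres in a single slice of the tube.

\begin{lemma}\label{lem-join}
The number $\tau$ is the least $i$ such that $\widetilde{H}_i(Z([n]);\F) \neq 0$ for infinitely many $n$, or $\infty$ if there is no such $i$.
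\end{lemma}

\begin{proof}
Let $Z'(S) \supseteq Z(S)$ be the subspace of the join where $y|_T \in X(T)$ whenever $t$ is constant and positive on $T$.  For $0 \leq u < 1$, replace each $t_i$ by $\max(0, t_i - u \max_l t_l)$ and rescale the sum to $1$.  This deformation preserves both spaces.  Because each $X(T)$ is open, it moves a neighborhood of any point of $Z'(S)$ into $Z(S)$ for all $u$ close to $1$.  The same then holds for any compact subset, so $Z(S) \subseteq Z'(S)$ is a weak equivalence.

Cover $Z'(S)$ by open sets $O_B$, for $\emptyset \neq B \subseteq S$, where $O_B$ requires every $t_i$ with $i \in B$ to be positive and greater than every $t_l$ with $l \notin B$.  The nonempty intersections correspond to chains $B_1 \subset \cdots \subset B_s$.  Let $C_r = B_r \setminus B_{r-1}$, with $B_0 = \emptyset$.  Scaling the coordinates $t_l$ outside $B_s$ down to zero, and setting $x_i = -\log t_i$ on $B_s$, shows that such an intersection is homotopy equivalent to $\prod_r Y(C_r)$.  Removing $B_r$ from the chain concatenates the factors $Y(C_r)$ and $Y(C_{r+1})$ if $r < s$, and forgets the last factor if $r = s$.  So the first page of the augmented Mayer--Vietoris spectral sequence is the bar complex with terms $((H^+)^{\otimes s} \otimes A)(S)$, which computes $\Tor^H(\F, A)$.  Since $A = H \otimes_{N^0} \F$ and $H$ is free over $N^0$, we obtain
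\[E^2_{s,t} = \Tor^{N^0}_{s,t}(S) \ \Longrightarrow\ \widetilde{H}_{s+t-1}(Z(S)).\]
Column $s = 0$ vanishes for $S \neq \emptyset$.  In each degree $t < \tau$, the algebra $N^0$ is zero in large weights, so each term $E^2_{s,t}$ with $t < \tau$ is zero for large $S$.  For the same reason, $E^2_{1,\tau} = L_\tau(S)$ for large $S$.  Thus $\widetilde{H}_i(Z(S))$ is eventually zero for each $i < \tau$, and is eventually $L_\tau(S)$ for $i = \tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tau}]
Let $Z^m(S)$ be the part of $Z(S)$ where the support has at most $m$ elements, so that $Z^w(S) = Z(S)$.  For $m \geq 2$, if we remove the points at which $m$ of the $t_i$ equal $1/m$, then radial projection in the coordinates $t$ deformation retracts $Z^m(S)$ onto $Z^{m-1}(S)$.  So by excision, and directly when $m=1$,
\begin{equation}\label{eq-skeleton}
H_i(Z^m(S), Z^{m-1}(S)) = \bigoplus_{T \subseteq S,\ \abs{T} = m} H_{i-m+1}(X(T)).
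\end{equation}
Each $X(T)$ is semialgebraic of dimension at most $(D-1)m$, so $Z(S)$ has no homology above degree $Dw-1$.  The reduced Euler characteristic of $Z([n])$ is
\[-1 + \sum_{m=1}^{w} (-1)^{m-1} \binom{n}{m} \chi(X([m])).\]
This polynomial in $n$ has constant term $-1$, so it is nonzero for all large $n$.  Lemma~\ref{lem-join} gives $\tau \leq Dw-1$.

For the lower bound, let $v_1, \ldots, v_r$ be a maximal set of points of $K$ at mutual distances at least $2$.  The balls of radius $2$ around them cover $K$.  By comparing volumes, each such ball contains at most $5^{D-1}$ points at mutual distances at least $1$.  So $w \leq 5^{D-1}r$, and it suffices to prove $\tau \geq r-1$.  We may assume $r \geq 2$.

We claim that the inclusion $Z^{r-1}(S) \to Z(S \sqcup [r])$ is null-homotopic for $S \neq \emptyset$.  Choose continuous functions $g_l \colon K \to [0,1]$, equal to $1$ within distance $\rho$ of $v_l$ and equal to $0$ at distance $1$ or more.  At each point of $K$, at most one $g_l$ is nonzero.  Let $\varepsilon = 1/(2\abs{S})$.  Given $p = \sum t_i y_i$ in $Z^{r-1}(S)$, define
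\[\lambda_l(p) = \prod_{i \in S} \bigl(1 - \min(1, t_i/\varepsilon)\, g_l(y_i)\bigr).\]
These functions are continuous, and at least one of them equals $1$ at $p$, because the support of $p$ has fewer than $r$ elements.  Let $p''$ be the formal sum $\sum_l \lambda_l(p) v_l$, rescaled to total $1$, where $v_l$ carries the new label $l \in [r]$.  Let $p'$ be obtained from $p$ by replacing $t_i$ with $\max(0, t_i - \varepsilon)$ and rescaling.  If $i$ is in the support of $p'$ and $l$ is in the support of $p''$, then $g_l(y_i) < 1$, so $\abs{y_i - v_l} > \rho$.  Hence the segments from $p$ to $p'$ and from $p'$ to $p''$ lie in $Z(S \sqcup [r])$.  All the points $p''$ lie in a single simplex of that space, which proves the claim.

By~\eqref{eq-skeleton}, the map $\widetilde{H}_i(Z^{r-1}(S)) \to \widetilde{H}_i(Z(S))$ is onto for $i \leq r-2$.  So in the $\FI$--module $S \mapsto \widetilde{H}_i(Z(S))$, adding $r$ labels kills every element.  This module is finitely generated, by~\eqref{eq-skeleton} and because submodules of finitely generated $\FI$--modules are finitely generated~\cite{CEFN14}.  It therefore vanishes in large weights, and Lemma~\ref{lem-join} gives $\tau \geq r-1$.
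\end{proof}

\section{Torsion in integral homology}\label{sec-torsion}

In this section we apply Theorem~\ref{thm-free} to the pages of the Bockstein spectral sequence, to prove the following.

\begin{theorem}\label{thm-torsion}
For any cross-section $K$ and any $j$, one positive integer annihilates the torsion of $H_j(\config(n,K);\Z)$ for all $n$.
\end{theorem}

Over a field, a finitely generated $\FI$--module has no $\FI$--torsion in large weights, and its dimension eventually agrees with a polynomial, its Hilbert polynomial~\cite{CEFN14}.  We need the following form of a finite length theorem of Boja\'nczyk, Klin, and Moerman~\cite{BKM21}, for which we include a short proof.

\begin{lemma}\label{lem-chain}
Let $V^1 \supseteq V^2 \supseteq \cdots$ be submodules of a finitely generated $\FI$--module $V$ over a field.  Then for all large $i$, the quotient $V^i/V^{i+1}$ vanishes in large weights.
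\end{lemma}

\begin{proof}
We show that the Hilbert polynomials $P_i$ of the $V^i$ stabilize.  We use induction on the weight in which $V$ is generated, starting from the zero module.  The cokernel of $V \to \Sigma V$ is generated in lower weight.  The image of $\Sigma V^i$ in this cokernel has Hilbert polynomial $P_i(n+1) - P_i(n)$, because $V^i$ and $V/V^i$ have no $\FI$--torsion in large weights.  By induction these differences are independent of $i$ from some $i_0$ on.  So for $i \geq i_0$, the module $C = V^{i_0}/V^i$ has constant Hilbert polynomial.

For large $n$, the map $C([n]) \to C([n+2])$ is injective, and hence bijective.  So the transposition of $n+1$ and $n+2$ acts trivially on $C([n+2])$, and therefore all of $S_{n+2}$ does.  It follows that each generator of $V^{i_0}$ contributes at most $1$ to $\dim C([n+2])$.  Thus the nondecreasing integers $P_{i_0} - P_i$ are bounded above, and they stabilize.
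\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torsion}]
By Theorem~\ref{thm-betti}, over every field, $\beta_j(n)$ satisfies the linear recurrence with characteristic polynomial $\prod_{i=1}^{j+1}(z-i)^{e(j)+1}$.  For all but finitely many primes $p$, its first $(j+1)(e(j)+1)$ values are the same over $\F_p$ as over $\mathbb{Q}$.  For those primes all its values agree, so there is no $p$--torsion in degree $j$ for any $n$.  It remains to bound the $p$--power torsion for a fixed $p$.

Let $H^{(r)}(S)$ be the $r$th page of the mod $p$ Bockstein spectral sequence of $Y(S)$, with differential $\delta$ of degree $-1$.  We must show that for large $r$, $\delta$ vanishes on $H^{(r)}_{j+1}(S)$ for all $S$ at once.  By naturality and the K\"unneth formula, each $H^{(r)}$ is a cocommutative twisted bialgebra with degree $0$ part $A$, and $\delta$ is a derivation and a coderivation.

We claim that each page is admissible, for some function depending on $r$.  This is true of the first page.  The bar complex of $(H^{(r)}, \delta)$ is a double complex, and one of its spectral sequences has $E^2 = \Tor^{H^{(r+1)}}$.  The other starts from $\Tor^{H^{(r)}}$.  So if $H^{(r)}$ is admissible, then Theorem~\ref{thm-free}(3) shows that the total homology in each degree vanishes in large weights, and $H^{(r+1)}$ is admissible too.

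The primitive classes $L^{(r)}$ of $H^{(r)}$ form a subcomplex.  If in Lemma~\ref{lem-pbw} we order basis elements first by their label sets, we get an isomorphism of complexes between $H^{(r)}(S)$ and the sum, over partitions of $S$, of the tensor products $\bigotimes_B L^{(r)}(B)$.  Taking homology and applying the lemma again shows that $L^{(r+1)}$ is the homology of $L^{(r)}$.  Primitive classes generate the algebra, so it suffices to prove, for each $t$, that $\delta$ vanishes on $L^{(r)}_t$ for all large $r$.  This is trivial for $t=0$.  Suppose that it holds in degrees up to $t$, for $r \geq r_0$.

Let $U^{(r)}$ be the quotient of $L^{(r)}_{t+1}$ by the commutators of pairs of primitive classes of positive degree.  By Theorem~\ref{thm-free}(3), primitive classes in finitely many weights generate $H^{(r)}$ in degrees up to $t+1$.  By Lemma~\ref{lem-pbw} they also generate $L^{(r)}$ under commutators in those degrees.  So $U^{(r)}$ is a finitely generated $\FI$--module.  For $r \geq r_0$, the differential factors through a map of $\FI$--modules $U^{(r)} \to L^{(r)}_t$.  Its cokernel is $L^{(r+1)}_t$, and its kernel maps onto $U^{(r+1)}$.  Pulling these kernels back to $U^{(r_0)}$ gives a descending chain of submodules whose successive quotients are the images $\delta(L^{(r)}_{t+1})$.  By Lemma~\ref{lem-chain}, there is an $r_1 \geq r_0$ such that these images consist of $\FI$--torsion for all $r \geq r_1$.

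The $\FI$--torsion of $L^{(r_1)}_t$ lies in weights up to some $m$.  Indeed, apply Theorem~\ref{thm-free} to $H^{(r_1)}$.  In large weights $L^{(r_1)}_t$ is a submodule of $N^c_t$, which has a finite filtration with quotients $((M^c)^{\otimes b})_t$, and Lemma~\ref{lem-tensor}(3) applies to these.  Dividing by $\FI$--torsion creates no new $\FI$--torsion.  So for all $r \geq r_1$, $\delta$ vanishes on $L^{(r)}_{t+1}$ in weights above $m$.  In each of the remaining weights it vanishes for large $r$, because the integral homology is finitely generated.  This completes the induction.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

Our $\FI_d$--module structures are defined over fields.  In characteristic zero they depend on a choice of splitting, and in positive characteristic they are defined only on the quotients of the barrier filtration.  Theorem~\ref{thm-torsion} removes the most obvious obstruction to an integral statement.

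\begin{question}
For every cross-section $K$, do the groups $H_j(\config(n,K);\Z)$ form a finitely generated $\FI_d$--module for some $d$?
\end{question}

The constants $c_j$ and $e(j)$ can be read off from the proof, but they grow very quickly.  For the strip, one finite set of classes generates the homology in all degrees~\cite{AM24}, whereas our generating set grows with the degree.

\begin{question}
Can $e(j)$ be taken to be linear in $j$?  For which cross-sections is the whole twisted algebra $H_*(\config(n,K);\mathbb{Q})$ finitely generated?
\end{question}

Finally, we have used the fact that the spheres are identical.  With two sizes of sphere, $\FI$ is replaced by $\FI \times \FI$, and a class can block one size while letting the other pass.  Then a module need not embed in the sum of a free module and a bounded one, so the proof of Lemma~\ref{lem-tensor} breaks down.

\begin{question}
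For spheres of two sizes in a tube, any two of which can pass each other, is the $j$th Betti number an exponential polynomial in the numbers of spheres of each size?
\end{question}

\begin{thebibliography}{CMNR18}

\bibitem[AKM21]{AKM21} H.~Alpert, M.~Kahle, and R.~MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. \textbf{5} (2021).

\bibitem[Alp20]{Alpert20} H.~Alpert, \emph{Generalized representation stability for disks in a strip and no-$k$-equal spaces}, arXiv:2006.01240.

\bibitem[AM24]{AM24} H.~Alpert and F.~Manin, \emph{Configuration spaces of disks in a strip, twisted algebras, persistence, and other stories}, Geom. Topol. \textbf{28} (2024).

\bibitem[BBK14]{BBK14} Y.~Baryshnikov, P.~Bubenik, and M.~Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014), no.~9, 2577--2592.

\bibitem[BKM21]{BKM21} M.~Boja\'nczyk, B.~Klin, and J.~Moerman, \emph{Orbit-finite-dimensional vector spaces and weighted register automata}, Proceedings of LICS 2021.

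\bibitem[BS78]{BS78} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble groups}, Comment. Math. Helv. \textbf{53} (1978).

\bibitem[CE17]{CE17} T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017).

\bibitem[CEF15]{CEF15} T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015).

\bibitem[CEFN14]{CEFN14} T.~Church, J.~S. Ellenberg, B.~Farb, and R.~Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014).

\bibitem[CMNR18]{CMNR18} T.~Church, J.~Miller, R.~Nagpal, and J.~Reinhold, \emph{Linear and quadratic ranges in representation stability}, Adv. Math. \textbf{333} (2018).

\bibitem[Dia09]{Diaconis09} P.~Diaconis, \emph{The Markov chain Monte Carlo revolution}, Bull. Amer. Math. Soc. \textbf{46} (2009).

\bibitem[Dob09]{Dobrinskaya09} N.~Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

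\bibitem[Ho20]{Ho20} Q.~P. Ho, \emph{Higher representation stability for ordered configuration spaces and twisted commutative factorization algebras}, arXiv:2004.00252.

\bibitem[Pet20]{Petersen20} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. \textbf{156} (2020).

\bibitem[PRW99]{PRW99} I.~Peeva, V.~Reiner, and V.~Welker, \emph{Cohomology of real diagonal subspace arrangements via resolutions}, Compositio Math. \textbf{117} (1999).

\bibitem[Ram17]{Ramos17} E.~Ramos, \emph{Generalized representation stability and $\mathrm{FI}_d$-modules}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[Shi97]{Shiota97} M.~Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Birkh\"auser, 1997.

\bibitem[Sto93]{Stover93} C.~R. Stover, \emph{The equivalence of certain categories of twisted Lie and Hopf algebras over a commutative ring}, J. Pure Appl. Algebra \textbf{86} (1993).

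\bibitem[Waw23]{Wawrykow23} N.~Wawrykow, \emph{Representation stability for disks in a strip}, arXiv:2301.04678.

\end{thebibliography}

\end{document}
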